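\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A Short Proof of the SAT Version of Courcelle's Theorem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automated reasoning}
\keywords{monadic second-order logic, treewidth, SAT encodings}

\usepackage{amssymb,mathtools,booktabs}
\DeclareMathOperator{\tower}{tower}
\DeclareMathOperator{\qa}{qa}
\DeclareMathOperator{\cnf}{cnf}
\DeclareMathOperator{\leaf}{leaf}
\DeclareMathOperator{\children}{children}
\DeclareMathOperator{\parent}{parent}
\DeclareMathOperator{\poly}{poly}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Lang}[1]{\text{\normalfont\textsc{#1}}}
\newcommand{\structure}{\mathcal{S}}
\newtheorem{fact}{Fact}

\begin{document}
\maketitle

\begin{abstract}
  Bannach and Hecher proved that model checking, optimization, and counting
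  for monadic second-order logic can be encoded into \Lang{sat},
  \Lang{maxsat}, and \Lang{\#sat} such that the treewidth of the encoding is
  bounded by an explicit tower in the treewidth of the structure and the
  length of the formula.

  We give a short, self-contained proof of this theorem with the same tower
  heights and a slightly smaller value on top. The main idea is to describe a
  first-order variable by signposts: one bit at each fork of the tree
  decomposition. However the bits are set, they lead from the root to exactly
  one element. Hence there are no invalid assignments to exclude, and the
  formula becomes a quantified circuit without side conditions. A single
  elimination step, consisting of two kinds of gates, then serves both
  quantifiers and all three problems. We also show that sentences with a
  leading universal quantifier require a convention that the original
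  statement leaves implicit.
\end{abstract}

\section{Introduction}

Propositional reasoning is easy on formulas that resemble trees. The usual
measure of resemblance is the treewidth of the \emph{primal graph}, in which
two variables are adjacent if they share a clause. To state bounds, let
$\tower(0,m)=m$ and $\tower(h+1,m)=2^{\tower(h,m)}$, and write $\tower^*(h,m)$
for $\tower(h,m)$ times a fixed polynomial in the length of the input.

\begin{fact}[folklore, see e.g.\ \cite{Darwiche,SamerSzeider}]\label{fact:sat}
  Given a tree decomposition of width $k$, the problems \Lang{sat},
  \Lang{maxsat}, and \Lang{\#sat} take time $\tower^*(1,k)$.
\end{fact}

Courcelle's Theorem~\cite{Courcelle} extends tractability on bounded treewidth
to all properties definable in monadic second-order logic (\Lang{mso}). One
would like to derive it from Fact~\ref{fact:sat} by an encoding, but the
obvious encoding fails. For example,
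\[
  \varphi(X)=\forall x\,\exists y\,\big(Xx\vee(Exy\wedge Xy)\big)
\]
defines the dominating sets of a graph. Expanding its quantifiers gives one
clause per closed neighbourhood, which turns a star into a clique. Bannach and
Hecher~\cite{BH} found an encoding that works for every formula. It covers
model checking, \Lang{mc(mso)}, as well as optimizing over and counting the
sets that satisfy a formula, \Lang{fd(mso)} and \Lang{\#fd(mso)}. Below,
$\qa(\varphi)$ is the number of quantifier alternations.

\begin{theorem}[SAT Version of Courcelle's Theorem]\label{thm:main}
  Let the input be a structure $\structure$, a tree decomposition of
  $\structure$ of width $k$, and a prenex \Lang{mso} formula $\varphi$. Put
  $m=(k+8)|\varphi|+3$. Then one can encode
  \begin{enumerate}
  \item \Lang{mc(mso)} into \Lang{sat} with size $\tower^*(\qa(\varphi),m)$;
  \item \Lang{fd(mso)} into \Lang{maxsat} with size $\tower^*(\qa(\varphi)+1,m)$;
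  \item \Lang{\#fd(mso)} into \Lang{\#sat} with size $\tower^*(\qa(\varphi)+1,m)$.
  \end{enumerate}
  Each encoding is computed in time linear in its size bound $\tower^*(h,m)$,
  together with a tree decomposition of width at most $\tower(h,m)$.
\end{theorem}

The theorem is stated in~\cite{BH} with the larger value
$(k+9)|\varphi|+3.92$ in place of $m$. Our aim is a simpler proof.

\subparagraph*{Contribution I: Grounding without Constraints}
The standard way to describe a first-order variable $x$ uses one bit $x_u$ for
each element $u$. Most assignments to these bits describe nothing, so one has
to add the condition that exactly one bit is set. The condition must have small
treewidth, and it must be treated differently under $\exists$ and under
$\forall$. In~\cite{BH} this takes a treewidth-aware cardinality constraint and
a case analysis.

We choose a description in which nothing can go wrong. Put the elements at
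leaves of the decomposition tree, and give $x$ one bit, a \emph{signpost}, at
each fork. The value of $x$ is the element reached by following the signposts
from the root. Many assignments describe the same element, but a quantifier
does not notice repetitions. Thus $\exists x$ and $\forall x$ become plain
Boolean quantifiers, and the matrix becomes a circuit of small treewidth
(Lemma~\ref{lem:ground}).

\subparagraph*{Contribution II: One Elimination Step for Everything}
Since no side conditions remain, we can work with circuits until the very end.
A circuit is negated for free, and its gates are determined by its inputs. So
one construction (Lemma~\ref{lem:one}) removes existential blocks, removes
universal blocks, and preserves the number of solutions. It replaces the two
dual elimination schemes of~\cite{BH}, their conversion from \Lang{cnf} to
\Lang{dnf}, and their detour through projected model counting. The proof of
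Theorem~\ref{thm:main} consists of these two lemmas and the estimate of a tower
(Lemma~\ref{lem:many}). It uses no automata, no logical types, and no outside
results.

\subparagraph*{Contribution III: The Leading Universal Quantifier}
Item~1 needs a convention. If $\varphi$ starts with $\exists$, it is true iff
the encoding is satisfiable. If it starts with $\forall$, it is true iff the
encoding is \emph{un}satisfiable. Alternatively, one may count a leading
$\forall$ as an alternation and have ``true iff satisfiable'' for all
sentences. We prove both readings. The statement in~\cite{BH} does not make the
distinction, although its construction, too, needs a further elimination to
turn a leading universal block into a \Lang{cnf}. The distinction cannot be
dropped unless $\mathrm{NP}=\mathrm{coNP}$ (Proposition~\ref{prop:polarity}).

\subsection{Related Work}
The closest work is~\cite{BH}. From it we keep the plan of grounding first and
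eliminating blocks afterwards, the evaluation of atoms by a disjunction along
the tree, and the idea of writing a dynamic program as a formula. The program
in Lemma~\ref{lem:one} is the textbook one behind Fact~\ref{fact:sat}, and its
circuit form is essentially Darwiche's compilation~\cite{Darwiche}. Quantified
Boolean formulas of bounded treewidth were studied by Chen~\cite{Chen}. Capelli
and Mengel~\cite{CM} solve them by alternating projection and negation, as we
do, using a subset construction on structured \Lang{dnnf}s; see~\cite{ACMS} for
circuits as input.

The classical route turns the structure into a labelled tree and the formula
into a tree automaton~\cite{TW,Courcelle}. Amarilli, Bourhis, and
Senellart~\cite{ABS} convert the automaton into a circuit of bounded treewidth,
which yields a qualitative form of Theorem~\ref{thm:main} on top of those two
translations. Ku\v{c}era and Martinek~\cite{KM} compile \Lang{mso} formulas
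into decision diagrams, filtering out invalid assignments to first-order
variables. Lokshtanov et al.~\cite{LPSXZ} give nearly tight running times for
Courcelle's Theorem on graphs by a dynamic program over signatures. For a fixed
formula their dependence on $k$ is better than that of
Corollary~\ref{cor:courcelle} below.

Many-to-one descriptions of values are not new. They occur in \Lang{sat}
encodings of finite domains~\cite{Prestwich} and in the \textsc{Mona} tool,
which reads a first-order variable as the minimum of a non-empty set;
Klarlund~\cite{Klarlund} discusses the difficulties that restricted variables
cause. Selecting a leaf by one bit per node is familiar from pseudo-LRU caches.
We know of no earlier use of this device to ground quantifiers along a tree
decomposition.

\subsection{Structure of this Article}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:elim} eliminates
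quantifiers from circuits. Section~\ref{sec:ground} grounds \Lang{mso} and
proves Item~1, and Section~\ref{sec:count} derives Items~2 and~3.
Section~\ref{sec:polarity} justifies the convention on universal sentences and
is not needed for the theorem.

\section{Preliminaries: Logic, Tree Decompositions, and Circuits}\label{sec:prelim}

\subsection{Monadic Second-Order Logic}
A \emph{structure} $\structure$ has a finite non-empty universe $U$ and
finitely many relations $R^{\structure}$ of any arities. A prenex \Lang{mso}
formula has the form
\[
  \varphi=Q_1V_1\;Q_2V_2\,\dots\,Q_bV_b\;\psi,\qquad \qa(\varphi)=b-1\geq 0.
\]
The $Q_i$ alternate between $\exists$ and $\forall$. The \emph{blocks} $V_i$
are disjoint and may mix first-order variables $x,y,\dots$ with set variables
$X,Y,\dots$ The \emph{matrix} $\psi$ is built with $\neg,\wedge,\vee$ from
atoms $x=y$, $Xx$, and $Rx_1\dots x_a$. The length $|\varphi|$ bounds both the
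number of variables of $\varphi$ and the number of subformulas of $\psi$.

The problem \Lang{mc(mso)} asks whether $\structure\models\varphi$ for a
sentence $\varphi$. If $\varphi$ has free set variables $X_1,\dots,X_\ell$, a
\emph{solution} is a tuple of sets $A_i\subseteq U$ with
$\structure\models\varphi(A_1,\dots,A_\ell)$. The problem \Lang{\#fd(mso)} asks
for the number of solutions. The problem \Lang{fd(mso)} asks for a solution of
minimum size or, more generally, one that maximizes
$\sum_i\sum_{u\in A_i}\omega_i(u)$ for given weights
$\omega_i\colon U\to\mathbb{Q}$. As in~\cite{BH}, an instance of \Lang{maxsat}
has hard clauses and soft clauses with rational weights, and we maximize the
weight of the satisfied soft clauses.

\subsection{Tree Decompositions}
A \emph{tree decomposition} $(T,\chi)$ of $\structure$ assigns a \emph{bag}
$\chi(t)\subseteq U$ to each node of a rooted tree $T$ such that
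\begin{enumerate}
\item the nodes whose bags contain a given element form a non-empty connected set;
\item the elements of each tuple of each relation lie in a common bag.
\end{enumerate}
For a \Lang{cnf}, read ``variable'' for ``element'' and ``clause'' for
``tuple''. This agrees with the definition via primal graphs, since every
clique lies in a bag. The \emph{width} is the largest bag size minus one. A
\emph{$w$-decomposition} is one whose bags have size at most $w$. We assume
that nodes have at most two children, which is achieved by replacing a node
with a path of copies.

\subsection{Circuits}
A \emph{circuit} $C$ consists of \emph{input} variables, a list of
\emph{gates}, and an \emph{output} literal. A gate is a new variable, defined
as the conjunction or the disjunction of a set of literals over inputs and
earlier gates. The empty conjunction is $1$ and the empty disjunction is $0$.
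Negating the output literal gives the circuit $\neg C$. A tree decomposition of
$C$ is defined as for a \Lang{cnf}, where now each gate must lie in a common
bag with all its arguments.

Following Tseitin~\cite{Tseitin}, $\cnf(C)$ contains the output literal as a
unit clause and, for each gate, the clauses expressing its definition. For
$g=l_1\wedge\dots\wedge l_j$ these are $(\neg g\vee l_i)$ for all $i$ and
$(g\vee\neg l_1\vee\dots\vee\neg l_j)$; disjunctions are dual. All inputs and
gates count as variables of $\cnf(C)$. The size of $\cnf(C)$ is linear in that
of $C$, and two properties are immediate.
\begin{description}
\item[(C1)] An assignment to the inputs extends to exactly one model of
  $\cnf(C)$ if it makes $C$ true, and to none otherwise.
\item[(C2)] A $w$-decomposition of $C$ on a tree $T$ is also one of $\cnf(C)$.
  In this case $\cnf(C)$ has size $O(w^2|T|)$, as there are at most $w|T|$
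  gates, each with $O(w)$ arguments.
\end{description}

\section{Quantifier Elimination for Circuits}\label{sec:elim}

\subsection{Removing One Block}
Let $\Gamma$ be a \Lang{cnf} whose variables are partitioned into $X$ and $Y$,
and let $(T,B)$ be a $w$-decomposition of $\Gamma$. Put
$I_t=B(t)\cap B(\parent(t))$ and $I_{\rt}=\emptyset$. An assignment $\alpha$ to
$B(t)$ is \emph{admissible} if it satisfies all clauses whose variables lie in
$B(t)$. Let $\alpha_X$ be the conjunction of the literals over $B(t)\cap X$
that $\alpha$ makes true. Going from the leaves to the root, we create the
gates
\begin{align}
  g_{t,\alpha}&\coloneqq\alpha_X\wedge\bigwedge_{c\in\children(t)}f_{c,\,\alpha|_{I_c}}
  &&\text{for each admissible assignment $\alpha$ to $B(t)$,}\label{eq:g}\\
  f_{t,\beta}&\coloneqq\bigvee_{\alpha\text{ admissible},\ \alpha|_{I_t}=\beta}g_{t,\alpha}
  &&\text{for each assignment $\beta$ to $I_t$.}\label{eq:f}
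\end{align}
The inputs are $X$, and the output is $f_{\rt,\emptyset}$.

\begin{lemma}\label{lem:one}
  This circuit computes $\exists Y\,\Gamma$. It can be constructed, together
  with a $(5\cdot2^w)$-decomposition on the same tree $T$, in time
  $2^w\poly(w+|\Gamma|+|T|)$.
\end{lemma}
\begin{proof}
  Fix an assignment $\sigma$ to $X$. By induction from the leaves,
  $f_{t,\beta}=1$ iff we can choose an admissible assignment at every node of
  the subtree of $t$ such that all of them agree with $\sigma$, those at
  adjacent nodes agree with each other, and the one at $t$ extends $\beta$.
  Indeed, \eqref{eq:f} makes the choice at $t$, and \eqref{eq:g} checks it
  against $\sigma$ and passes it to the children. Now let $t$ be the root.
  Since each variable occupies a connected set of nodes, the chosen assignments
  are the restrictions of a single extension of $\sigma$. Since each clause
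  lies in a bag, this extension satisfies $\Gamma$. Conversely, the
  restrictions of a model that extends $\sigma$ form a valid choice.

  The new bag at $t$ consists of $B(t)\cap X$, the gates $g_{t,\alpha}$ and
  $f_{t,\beta}$, and the gates $f_{c,\beta}$ of the at most two children $c$.
  It has size at most $w+4\cdot2^w\leq5\cdot2^w$ and contains all arguments of
  the gates created at $t$. Each input keeps its nodes, $g_{t,\alpha}$ occurs
  only at $t$, and $f_{t,\beta}$ only at $t$ and its parent. For the running
  time, we test at most $2^w$ assignments per node.
\end{proof}

\subsection{Removing Many Blocks}

\begin{lemma}\label{lem:many}
  Let $C$ be a circuit with a $w$-decomposition on $T$, let $Z_1,\dots,Z_h$ be
  disjoint sets of inputs, where $h\geq0$, and let
  $Q_1,\dots,Q_h\in\{\exists,\forall\}$. In time
  $\tower(h,w+3)\cdot\poly(w+h+|T|)$ one can construct a circuit on the
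  remaining inputs that computes $Q_1Z_1\dots Q_hZ_h\,C$, together with a
  $\tower(h,w+3)$-decomposition.
\end{lemma}
\begin{proof}
  By (C1), we obtain a circuit for $\exists Z\,C$ by applying
  Lemma~\ref{lem:one} to $\cnf(C)$, where $Y$ consists of $Z$ and all gates.
  For a universal block we use $\forall Z\,C=\neg\exists Z\,\neg C$. We remove
  the blocks in this way from the inside out.

  After $i$ steps the bags have size at most $w_i$, where $w_0=w$ and
  $w_{i+1}=5\cdot2^{w_i}$. Let $W_i=\tower(i,w+3)$. We claim $w_i+3\leq W_i$.
  This holds for $i=0$, and if it holds for $i$, then
  \[
    w_{i+1}\leq\tfrac58W_{i+1}\leq W_{i+1}-3,\qquad\text{since } W_{i+1}\geq8.
  \]
  By (C2), step $i+1$ takes time $2^{w_i}\poly(w_i)\poly(|T|)$. For $i=0$ this
  is within the stated bound. For $i\geq1$ we have $w_i\leq\frac58W_i$, and so
  $2^{w_i}\poly(w_i)=O(W_{i+1})$.
\end{proof}

\section{From MSO to SAT via Signposts}\label{sec:ground}

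It remains to turn an \Lang{mso} formula into a quantified circuit.

\begin{lemma}\label{lem:ground}
  Given $\structure$, a tree decomposition $(T,\chi)$ of width $k$, and a
  prenex formula $\varphi$ with matrix $\psi$, one can construct in polynomial
  time a circuit $C$ with a $(k+8)|\varphi|$-decomposition. Its inputs are
  partitioned into sets $Z_v$, one for each variable $v$ of $\varphi$, such
  that:
  \begin{enumerate}
  \item every assignment to $Z_v$ denotes a value of $v$, and every value is
    denoted at least once (exactly once if $v$ is a set variable);
  \item $C$ is true iff the denoted values satisfy $\psi$ in $\structure$.
  \end{enumerate}
\end{lemma}

We begin by giving each element $u$ a private leaf, $\leaf(u)$, and each tuple
$\bar u\in R^{\structure}$ a private leaf, $\leaf(R,\bar u)$. To do so, take a
node whose bag contains the element or tuple and attach a new child with the
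same bag. Afterwards restore the bound of two children per node. We continue to
call the result $(T,\chi)$.

\subsection{Inputs for the Quantifiers}
For a set variable $X$, let $Z_X=\{X_u\mid u\in U\}$. An assignment denotes the
set $\{u\mid X_u=1\}$.

Let $T^\circ$ be the union of the paths from the root to the nodes $\leaf(u)$,
$u\in U$. A \emph{fork} is a node with two children in $T^\circ$, which we call
left and right. For a first-order variable $x$, the set $Z_x$ contains one
\emph{signpost} $s^x_t$ for each fork $t$. Given an assignment to $Z_x$, walk
down $T^\circ$ from the root, turning left at a fork $t$ iff $s^x_t=1$. The
walk ends at $\leaf(u)$ for some $u$, and the assignment denotes this $u$.
Every element is denoted, because we can point the signposts along the path to
its leaf. This is Property~1.

\begin{example}
  Let $U=\{a,b,c\}$. Suppose that the root has left child $\leaf(a)$, and that
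  its right child $t$ has left child $\leaf(b)$ and right child $\leaf(c)$. The
  assignments $11$, $10$, $01$, $00$ to $(s^x_{\rt},s^x_t)$ denote $a$, $a$,
  $b$, $c$.
\end{example}

The gates $r^x_t$, for $t$ in $T^\circ$, record which nodes the walk reaches.
We set $r^x_{\rt}\coloneqq1$ and, for a child $c$ of $t$ in $T^\circ$,
\begin{equation}\label{eq:r}
  r^x_c\coloneqq
  \begin{cases}
    r^x_t\wedge s^x_t&\text{if $t$ is a fork and $c$ is its left child,}\\
    r^x_t\wedge\neg s^x_t&\text{if $t$ is a fork and $c$ is its right child,}\\
    r^x_t&\text{if $t$ is not a fork.}
  \end{cases}
\end{equation}
We write $x_u$ for the gate $r^x_{\leaf(u)}$. It is true iff $x$ has the value
$u$.

\subsection{Gates for the Matrix}
Each atom $\iota$ of $\psi$ gets a gate $p^\iota_t$ at each node $t$ of $T$:
\begin{equation}\label{eq:p}
  p^\iota_t\coloneqq
  \begin{cases}
    X_u\wedge x_u&\text{if $\iota$ is $Xx$ and $t=\leaf(u)$,}\\
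    x_u\wedge y_u&\text{if $\iota$ is $x=y$ and $t=\leaf(u)$,}\\
    (x_1)_{u_1}\wedge\dots\wedge(x_a)_{u_a}
      &\text{if $\iota$ is $Rx_1\dots x_a$ and $t=\leaf(R,\bar u)$,}\\
    \bigvee_{c\in\children(t)}p^\iota_c&\text{otherwise.}
  \end{cases}
\end{equation}
Thus $p^\iota_{\rt}$ is the disjunction over all elements or tuples that could
witness $\iota$, so it equals the truth value of $\iota$. From these gates we
compute $\psi$ with one further gate per non-atomic subformula. The value of
$\psi$ is the output. This is Property~2.

\subsection{The Bags}
\begin{proof}[Proof of Lemma~\ref{lem:ground}]
  The construction takes polynomial time, and we have seen Properties~1 and~2.
  The bag at $t$ consists of the following variables, as far as they exist:
  \begin{itemize}
  \item $v_u$ for each variable $v$ of $\varphi$ and each $u\in\chi(t)$;
  \item $s^x_t$, $r^x_t$, and $r^x_c$ for each first-order variable $x$ and
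    each child $c$ of $t$;
  \item $p^\iota_t$ and $p^\iota_c$ for each atom $\iota$ and each child $c$ of
    $t$;
  \item the gates of the non-atomic subformulas, if $t$ is the root.
  \end{itemize}
  These are at most $(k+1)+4$ per variable and at most $3$ per subformula of
  $\psi$, hence at most $(k+8)|\varphi|$ in total. The gates in \eqref{eq:r}
  and \eqref{eq:p} lie in the bag at $t$ with their arguments, and all other
  gates do so at the root.

  The last three items place each variable at one node or at two adjacent
  nodes. The first item places $v_u$ at the connected set of nodes whose bags
  contain $u$. Only $x_u=r^x_{\leaf(u)}$ is placed in both ways, and its two
  sets of nodes share $\leaf(u)$. So every variable occupies a connected set of
  nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item~1]
  Take $C$ from Lemma~\ref{lem:ground} and put $Z_i=\bigcup_{v\in V_i}Z_v$. By
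  Property~1, a statement about $v$ holds for some value (for all values) iff
  it holds for the value denoted by some assignment (by all assignments) to
  $Z_v$. With Property~2 we obtain, for all values of the free variables if
  there are any,
  \begin{equation}\label{eq:equiv}
    \structure\models\varphi\quad\Longleftrightarrow\quad
    Q_1Z_1\,Q_2Z_2\dots Q_bZ_b\,C\ \text{ is true}.
  \end{equation}
  Apply Lemma~\ref{lem:many} with $w=(k+8)|\varphi|=m-3$ to the inner
  $b-1=\qa(\varphi)$ blocks. This gives a circuit $D$ on the inputs $Z_1$. If
  $Q_1=\exists$, then $\structure\models\varphi$ iff $\cnf(D)$ is satisfiable.
  If $Q_1=\forall$, then $\structure\models\varphi$ iff $\cnf(\neg D)$ is
  unsatisfiable. The bounds on time, size, and width follow from
  Lemma~\ref{lem:many} and (C2).

  For the second reading of a leading $\forall$, remove all $b$ blocks. The
  tower grows by one level, and the resulting \Lang{cnf} is satisfiable iff
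  $\structure\models\varphi$.
\end{proof}

\section{Optimization and Counting}\label{sec:count}

Free variables need no new construction, since their inputs are simply never
quantified.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Items~2 and~3]
  Apply Lemma~\ref{lem:many} to all $b=\qa(\varphi)+1$ blocks in
  \eqref{eq:equiv}. The inputs of the resulting circuit $D$ are the bits
  $(X_i)_u$ of the free set variables, and $D$ is true iff they describe a
  solution. By (C1), the models of $\cnf(D)$ are in bijection with the
  solutions. Hence $\cnf(D)$ is the \Lang{\#sat} instance.

  For \Lang{maxsat}, make the clauses of $\cnf(D)$ hard and add a soft unit
  clause $(X_i)_u$ of weight $\omega_i(u)$ for all $i$ and $u$. Each model then
  has the weight of its solution. To minimize the size, use the soft clauses
  $\neg(X_i)_u$ with weight $1$ instead. Unit clauses do not affect the
  decomposition, so both encodings obey the bounds of Lemma~\ref{lem:many}.
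\end{proof}

As in~\cite{BH}, Courcelle's Theorem follows.

\begin{corollary}\label{cor:courcelle}
  Given a tree decomposition of width $k$ and a prenex formula $\varphi$, the
  problem \Lang{mc(mso)} takes time $\tower^*(\qa(\varphi)+1,m+1)$, and
  \Lang{fd(mso)} and \Lang{\#fd(mso)} take time
  $\tower^*(\qa(\varphi)+2,m+1)$.
\end{corollary}
\begin{proof}
  Apply Fact~\ref{fact:sat} to an encoding of width at most $W=\tower(h,m)$. Up
  to a polynomial in the original input, this takes time $2^W\poly(W)$. For
  $h=0$, the number $W$ is itself polynomial. For $h\geq1$ we have
  $2^W\poly(W)=O(2^{2W})$ and $2W\leq\tower(h,m+1)$.
\end{proof}

\section{A Lower Bound for Universal Sentences}\label{sec:polarity}

We show that the convention in Item~1 is forced, even if the formula is fixed.

\begin{proposition}\label{prop:polarity}
  Suppose that for sentences starting with $\forall$ one could compute, in time
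  $\tower^*(\qa(\varphi),(k+9)|\varphi|+3.92)$, a \Lang{cnf} that is satisfiable
  iff $\structure\models\varphi$. Then $\mathrm{NP}=\mathrm{coNP}$. If the hidden
  polynomial may depend on $\varphi$, it still follows that unsatisfiability of
  $3$-\Lang{cnf}s $\gamma$ with $n$ variables can be verified in
  nondeterministic time $2^{O(\sqrt n)}\poly(|\gamma|)$.
\end{proposition}

The second conclusion contradicts the nondeterministic version of the
exponential-time hypothesis; see~\cite{CGIMPS}. Its proof addresses variables
by pairs, an idea known from Pilipczuk's lower bounds~\cite{Pilipczuk}.

\begin{proof}
  A \Lang{cnf} $\gamma(z_1,\dots,z_n)$ is unsatisfiable iff the sentence
  $\forall X_1\dots\forall X_n\forall x\,\neg\gamma(X_1x,\dots,X_nx)$ holds in a
  structure with one element. The sentence has no alternation, so we would
  obtain a polynomial-time reduction from unsatisfiability to \Lang{sat}.

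  For the second claim, let $q=\lceil\sqrt n\rceil$ and give each variable of
  $\gamma$ its own address $(i,j)\in\{1,\dots,q\}^2$. Repeating literals if
  necessary, let each clause have exactly three. The universe consists of
  $1,\dots,q$, the variables, and the clauses. Let $Nzij$ say that variable $z$
  has address $(i,j)$. For $e\in\{1,2,3\}$, let $L_e\,cij$ say that the variable
  of the $e$-th literal of clause $c$ has address $(i,j)$, and let $P_e\,c$ say
  that this literal is positive. The bags $\{1,\dots,q,u\}$, one for each
  variable or clause $u$, form a path decomposition of width $q$. The fixed
  sentence
  \[
    \forall X\,\exists c\,\exists z_1i_1j_1\,\exists z_2i_2j_2\,\exists z_3i_3j_3\;
    \bigwedge_{e=1}^3\big(L_e\,ci_ej_e\wedge Nz_ei_ej_e\wedge
      (Xz_e\leftrightarrow\neg P_e\,c)\big)
  \]
  has one alternation and says that every assignment falsifies a clause. We
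  could compute its encoding in time $2^{O(q)}\poly(|\gamma|)$ and guess a
  model.
\end{proof}

\section{Conclusion and Further Research}

We proved the \Lang{sat} version of Courcelle's Theorem with four families of
gates. The families \eqref{eq:r} and \eqref{eq:p} ground the formula, and
\eqref{eq:g} and \eqref{eq:f} remove a block of quantifiers. Signposts make
every Boolean assignment meaningful, so no step has to enforce or preserve a
side condition. Table~\ref{tab:overview} lists the resulting encodings.

\begin{table}[htbp]
  \caption{The encodings of this article, where $m=(k+8)|\varphi|+3$. Size and
    running time equal the width bound up to a polynomial in the input length.}
  \label{tab:overview}
  \centering
  \begin{tabular}{llll}
    \toprule
    From & To & Width at most & Reference\\
    \midrule
    \Lang{mso} formula & quantified circuit & $(k+8)|\varphi|$ & Lemma~\ref{lem:ground}\\
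    $\exists Y\,\Gamma$ of width $k$ & circuit & $10\cdot2^k$ & Lemma~\ref{lem:one}\\
    \Lang{mc(mso)} & \Lang{sat} & $\tower(\qa(\varphi),m)$ & Section~\ref{sec:ground}\\
    \Lang{fd(mso)} & \Lang{maxsat} & $\tower(\qa(\varphi)+1,m)$ & Section~\ref{sec:count}\\
    \Lang{\#fd(mso)} & \Lang{\#sat} & $\tower(\qa(\varphi)+1,m)$ & Section~\ref{sec:count}\\
    \bottomrule
  \end{tabular}
\end{table}

Our bounds treat all variables of the formula alike. It would be interesting to
know whether an equally short encoding can reflect the sizes of the individual
blocks, as the running times in~\cite{LPSXZ} do. On the practical side, one
could test whether solvers prefer signposts to cardinality constraints.

\end{document}
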